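# Sharp propagation of chaos for genetic algorithms with proportional or rank-based selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghi proved that a genetic algorithm with Lipschitz, uniformly positive fitness converges to a Boltzmann-type equation, and left rank-based selection open. We prove convergence at the optimal rate in every dimension, for measurable fitness and general crossover, under proportional or rank-based selection, including truncation. For proportional and tournament selection we also show that $k$ of the $N$ individuals are within $O(k/N)$ of independent copies of the limit in total variation. This optimal rate holds exactly for nondegenerate mutation, and up to logarithms for Gaussian mutation on $\mathbb R^d$ with exponentially integrable initial data. The main new tool is an inequality, valid for every exchangeable law, that turns a global entropy bound into the local rate $k/N$.

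## 1. Introduction

### 1.1 The model

Let $E$ be a standard Borel space. Write $\mu(\phi)=\int\phi\,d\mu$ and $\|\mu\|=\sup_{|\phi|\le1}|\mu(\phi)|$, and let $H$ denote relative entropy. On $\mathbb R^d$, $\|\mu\|_{\rm BL}$ is the supremum of $|\mu(\phi)|$ over 1-Lipschitz $\phi$ with $|\phi|\le 1/2$. For a real random variable $U$, put $[U]_2=(\mathbb EU^2)^{1/2}$.

Crossover and mutation are described by a Markov kernel $K(x,x',dy)$ from $E^2$ to $E$. The kernel used in [1] is the law on $\mathbb R^d$ of
$$(1-\gamma)\odot x+\gamma\odot x'+\sigma\xi,\qquad \gamma\sim{\rm Unif}[0,1]^d,\quad \xi\sim\mathcal N(0,I_d),\quad\sigma>0.\tag{1}$$

Let $F:E\to\mathbb R$ be a measurable fitness. A parent selected from a population $\mu$ has law $S\mu=w_\mu\mu$. We consider three rules.

**(P) Proportional selection.** Here $F\ge0$ is bounded and $w_\mu=F/\mu(F)$. We set $w_\mu=1$ if $\mu(F)=0$.

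**(R) Rank-based selection.** Here $F$ is arbitrary and
$$w_\mu(x)=\int_0^1 g\big(\mu\{F>F(x)\}+u\,\mu\{F=F(x)\}\big)\,du,$$
where $g$ is a bounded nonincreasing probability density on $[0,1]$, taken left-continuous and continuous at $0$. The $j$-th fittest of $N$ individuals is thus chosen with probability $\int_{(j-1)/N}^{j/N}g$, and tied individuals share equally. Truncation selection is the case $g=a^{-1}\mathbf 1_{[0,a]}$.

**(T) Tournament selection.** Draw $R\ge1$ independent individuals from $\mu$ and keep a fittest one, breaking ties uniformly. The size $R$ may be random, with some finite exponential moment. This is (R) with $g(u)=\mathbb E[R(1-u)^{R-1}]$. It includes linear ranking ($R\le2$) and exponential ranking ($R$ Poisson, conditioned to be positive).

Put $Q\mu=(S\mu\otimes S\mu)K$. Fix $N\ge2$, $\tau\in(0,1]$ and $T>0$. The algorithm starts from independent $X_0^1,\dots,X_0^N$ with law $f_0$. Given the past, the $X^i_{n+1}$ are independent with laws
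$$(1-\tau)\delta_{X_n^i}+\tau Q\mu_n,\qquad\text{where } \mu_n=\frac1N\sum_i\delta_{X_n^i}.$$
Let $P_n^k$ be the law of $(X^1_n,\dots,X^k_n)$. The limiting equations are
$$f_{n+1}=(1-\tau)f_n+\tau Qf_n,\qquad f(t)=f_0+\int_0^t\big(Qf(s)-f(s)\big)\,ds.\tag{2}$$

Throughout, $n\tau\le T$, and $\kappa$ is an upper bound for the weights $w_n:=w_{f_n}$. Under (R) we take $\kappa=g(0)$. Under (P) we assume $f_n(F)>0$. If $\inf F>0$, one can take $\kappa=\sup F/\inf F$. If only $f_0(F)>0$ and $\tau\le1/2$, one can take $\kappa=4^T\sup F/f_0(F)$, because $f_n\ge(1-\tau)^nf_0$.

Constants $C$ depend only on $T$, $\kappa$, the law of $R$ under (T), and the parameters and moment bounds in the hypothesis at hand. Given these, they do not depend on $N,k,n,\tau$.

### 1.2 Previous results

Borghi [1] treats (P) with the kernel (1), for Lipschitz $F$ bounded above and away from zero. Under a moment assumption on $f_0$, the main theorem there is
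$$\max_n\mathbb E\|\mu_n-f(n\tau)\|_{\rm BL}\le C(\varepsilon_d(N)+\tau),\tag{3}$$
where $\varepsilon_1=N^{-1/2}$, $\varepsilon_2=N^{-1/2}\log(1+N)$ and $\varepsilon_d=N^{-1/d}$ for $d\ge3$. Rank-based selection is stated there as an open problem. The sequel [2] obtains the same rate for a different model, with unbounded $C^2$ potentials and no crossover. In both papers the coupling with independent particles also has rate $\varepsilon_d$.

For $\tau=1$ and smooth selection maps, the rate $N^{-1/2}$ for a single test function is classical [3, 4]. Truncation without crossover has been analysed, under regularity assumptions, in multilevel splitting [5].

For $k$-particle marginals, the total variation rate $k^2/N$ is known for Boltzmann models with bounded pairwise rates [6] and for Feynman–Kac models [4]. Lim and Zhang [7] obtain entropy $O(k/N)$, hence total variation $O(\sqrt{k/N})$, for nonlinear jump processes satisfying a second-order difference condition.

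The sharp rate $k/N$ was proved for diffusions by Lacker [8] and by Arnese and Lacker [9], using the BBGKY hierarchy. The introduction of [9] notes that it remains unclear how to transfer global bounds to local ones sharply.

### 1.3 New results

Set $r_1(N)=N^{-1/2}$, $r_2(N)=(\log N/N)^{1/2}$, and $r_d(N)=N^{-1/d}$ for $d\ge3$.

**Theorem 1.** Let $E=\mathbb R^d$, with any of the three selection rules. Let $q>1$ if $d=1$, and $q>d/(d-1)$ if $d\ge2$. Suppose that $f_0$ has a finite $q$-th moment and that
$$\int|y|^qK(x,x',dy)\le B(1+|x|^q+|x'|^q).$$
Then
$$\Big[\max_{n\tau\le T}\|\mu_n-f(n\tau)\|_{\rm BL}\Big]_2\le C\big(r_d(N)+\tau\big).$$

This covers the rank-based selection left open in [1]. It also improves (3) for proportional selection: neither $F$ nor $K$ needs any regularity, $F$ may vanish, the maximum is inside the expectation, and the rate is strictly better for $d=2$. The statement in [1] also allows $q=d/(d-1)$ when $d\ge3$, but (3) fails at that endpoint (Section 7).

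For the next theorem, define $\Lambda_N$ in three cases.

- **(a)** $K$ has a density with values in $[1/L,L]$ with respect to some probability measure, as for Gaussian mutation on a torus. Put $\Lambda_N=1$.
- **(b)** $K$ is given by (1) and $f_0$ has a finite exponential moment. Put $\Lambda_N=(\log N)^{d+1}$.
- **(c)** $K$ is given by (1) and $f_0$ has a finite moment of order $q\ge1$. Put $\Lambda_N=N^{d/(d+q)}\log N$.

**Theorem 2.** Let $1\le k\le N$.

1. Under (P) or (T), $\|P_n^k-f_n^{\otimes k}\|\le Ck^2/N$ for every kernel. In cases (a)–(c),
$$\|P_n^k-f_n^{\otimes k}\|\le C\Lambda_N\frac kN.$$
2. Under (R), $\|P_n^k-f_n^{\otimes k}\|\le Ck/\sqrt N$ for every kernel. In case (a), also $\|P_n^k-(P_n^1)^{\otimes k}\|\le Ck/N$.
3. Under any of the rules, in cases (a)–(c), the population $X_n$ can be coupled with $\bar X\sim f_n^{\otimes N}$ so that
$$\mathbb E\,\#\{i:X_n^i\ne\bar X^i\}\le C\sqrt{N\Lambda_N}.$$

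In parts 1 and 2, $f_n$ can be replaced by $f(n\tau)$ at an extra cost $Ck\tau$, by (7) below.

Part 3 identifies the leading term of the sampling error in (3). If $\bar\mu$ is the empirical measure of $\bar X$, it gives
$$\mathbb E\|\mu_n-f_n\|_{\rm BL}=\mathbb E\|\bar\mu-f_n\|_{\rm BL}+O\big(\sqrt{\Lambda_N/N}\big).\tag{4}$$
In case (b) with $d\ge3$ and fixed $\tau$ and $n\ge1$, the ratio of these two expectations therefore tends to $1$ (Section 7).

The rate $k/N$ comes from the following general inequality.

**Theorem 3.** For every exchangeable probability $P$ on $E^N$, every probability $\nu$ on $E$ and every $k\le N$, the marginals of $P$ satisfy
$$\|P^k-\nu^{\otimes k}\|\le k\|P^1-\nu\|+\frac kN\Big(16\,H(P\,|\,\nu^{\otimes N})+3\Big).$$

The usual argument, by subadditivity and Pinsker's inequality, gives only $O(\sqrt{kH/N})$.

Section 7 shows that the rates $r_d(N)$, $k/N$ and $k^2/N$ are optimal, as is the one-particle rate $N^{-1/2}$ under (R). We do not claim that $\Lambda_N$ is optimal in cases (b) and (c). As in [1], the estimates are on a finite time horizon.

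**Sources of the methods.** Section 4 adapts interaction graphs [6] and ancestral selection graphs [10]. Section 5 uses the Fourier smoothing of Bobkov and Ledoux [11]. Section 2 pairs entropy with an exponential moment bound as in Jabin and Wang [12], and uses Hoeffding's averaging [13] and Garsia's energy argument [14]. Related remainder estimates for U-statistics of large order appear in [15].

## 2. Proof of Theorem 3

Assume $H:=H(P|\nu^{\otimes N})<\infty$, and write $\mathbb E_\nu$ for expectation when all coordinates are independent with law $\nu$. We use the entropy inequality
$$\mathbb E_PU\le H+\log\mathbb E_\nu e^U\qquad(U\text{ bounded}).$$

Fix a measurable $\Phi:E^k\to[-1,1]$. Let $\Phi_i(x_1,\dots,x_i)$ be its $\nu$-average over the last $k-i$ variables, and put
$$\Psi_i=\Phi_i-\Phi_{i-1},\qquad \psi_i(y)=\int\Psi_i(x_{<i},y)\,\nu^{\otimes(i-1)}(dx_{<i}).$$
Then $\nu(\psi_i)=0$ and $|\psi_i+\Phi_0|\le1$. Hence $|P^1(\psi_i)|\le\|P^1-\nu\|$.

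Let $M=\lfloor N/k\rfloor\ge N/(2k)$. Arrange $kM$ of the coordinates in an array $(x_{ij})$ with $1\le i\le k$ and $j\in\mathbb Z_M$. Let $\alpha_i$ be the empirical measure of row $i$. Define
$$h_i(y)=\int\Psi_i(\cdot,y)\,d(\alpha_1\otimes\dots\otimes\alpha_{i-1})-\psi_i(y),$$
$$W=\sum_i\alpha_i(h_i),\qquad V=M\sum_i\nu(h_i^2).$$
Telescoping gives $W=(\alpha_1\otimes\dots\otimes\alpha_k)(\Phi)-\Phi_0-\sum_i\alpha_i(\psi_i)$. By exchangeability,
$$(P^k-\nu^{\otimes k})(\Phi)\le\mathbb E_PW+k\|P^1-\nu\|.$$

We claim that
$$\mathbb E_\nu e^{MW/4-V/16}\le1,\qquad \mathbb E_\nu e^{V/16}\le\sqrt2.\tag{5}$$
Applying the entropy inequality to both exponents and adding gives $\frac M4\mathbb E_PW\le2H+\frac12\log2$. Thus $\mathbb E_PW\le\frac kN(16H+3)$, and the theorem follows by taking the supremum over $\Phi$.

*First bound in (5).* The function $h_i$ depends only on the rows before $i$, and satisfies $\nu(h_i)=0$ and $|h_i|\le4$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
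$$\mathbb E_\nu\big[e^{M\alpha_i(h_i)/4}\,\big|\,\text{rows before }i\big]\le e^{M\nu(h_i^2)/16}.$$
Integrate the rows in the order $k,\dots,1$.

*Second bound in (5).* Let $|\cdot|$ denote the norm of the Hilbert space $L^2(\nu)^k$. For $x\in E^k$ define the element $\mathbf v(x)=(\Psi_i(x_{<i},\cdot))_{i\le k}$ of this space. Then $|\mathbf v|^2=\sum_ia_i$, where $a_i=\mathbb E_\nu[\Psi_i^2|x_{<i}]$. Orthogonality of martingale differences gives
$$\mathbb E_\nu\Big[\sum_{l\ge i}a_l\,\Big|\,x_{<i}\Big]={\rm Var}_\nu(\Phi\,|\,x_{<i})\le1.$$
For each integer $r\ge1$ we have $|\mathbf v|^{2r}\le r!\sum_{i_1\le\dots\le i_r}a_{i_1}\cdots a_{i_r}$. Conditioning on $x_{<i_{r-1}}$ removes the sum over $i_r$ at a cost of at most $1$. Iterating gives $\mathbb E_\nu|\mathbf v|^{2r}\le r!$.

Next,
$$(h_i)_{i\le k}=\frac1{M^k}\sum_{s\in\mathbb Z_M^k}\ \frac1M\sum_{j\in\mathbb Z_M}\big(\mathbf v(x_{1,s_1+j},\dots,x_{k,s_k+j})-\mathbb E_\nu\mathbf v\big).$$
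For each $s$, the $M$ inner summands are independent, centred and identically distributed. Jensen's inequality, used for the average over $s$ and then to symmetrize, gives
$$\mathbb E_\nu e^{V/16}\le\mathbb E\exp\Big(\frac1{16M}\Big|\sum_{j=1}^M\zeta_j\Big|^2\Big).$$
Here the $\zeta_j$ are independent, each distributed as the difference of two independent copies of $\mathbf v$.

Let $G_j$ be independent standard real Gaussians. Then $\mathbb E|\zeta_j|^{2r}\le4^rr!\le\mathbb E(2G_j)^{2r}$. Expand $|\sum_j\zeta_j|^{2r}$ into products of $r$ inner products. A term in which some index occurs an odd number of times has mean zero. Bound each other term by the product of the norms. This yields
$$\mathbb E\Big|\sum_j\zeta_j\Big|^{2r}\le\mathbb E\Big(2\sum_jG_j\Big)^{2r}.$$
Summing the exponential series gives $\mathbb E_\nu e^{V/16}\le\mathbb Ee^{G_1^2/4}=\sqrt2$. ∎

## 3. Stability of selection

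**Lemma 4.** Let $\nu$ be a probability. Under (P), assume $\nu(F)>0$ and $w_\nu\le\kappa$. There are a probability $\rho$ and functions $v_a\ge0$ with $w_\nu=\int v_a\,\rho(da)$ and $\int\|v_a\|_\infty\,\rho(da)\le\kappa$, such that every probability $\mu$ satisfies
$$\|S\mu-w_\nu\mu\|\le\Delta_\nu(\mu):=\int|(\mu-\nu)(v_a)|\,\rho(da).$$
Consequently,
$$\|S\mu-S\nu\|\le2\kappa\|\mu-\nu\|,\qquad\|Q\mu-Q\nu\|\le4\kappa\|\mu-\nu\|.\tag{6}$$

*Proof.* Under (P), take $v_a=w_\nu$. Both sides then equal $|1-\mu(w_\nu)|$, also when $\mu(F)=0$.

Under (R), write $g(u)=\int a^{-1}\mathbf 1_{u\le a}\,\rho(da)$, where $\rho$ is a probability on $(0,1]$ with $\int a^{-1}\rho(da)=\kappa$. Then $w_\mu=\int a^{-1}t_{a,\mu}\,\rho(da)$, where
$$t_{a,\mu}(x)=\int_0^1\mathbf 1\big\{\mu\{F>F(x)\}+u\,\mu\{F=F(x)\}\le a\big\}\,du.$$
The randomized rank inside the indicator is uniform on $[0,1]$ under $\mu(dx)\,du$. Hence $\mu(t_{a,\mu})=a$.

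Each $t=t_{a,\mu}$ is a function of $F$ with values in $[0,1]$. Moreover, if $t(x)>0$ and $F(x')>F(x)$, then $t(x')=1$. Suppose that $t_{a,\mu}(x)>t_{a,\nu}(x)$ at some point $x$. Then $t_{a,\mu}=1$ on $\{F>F(x)\}$ and $t_{a,\nu}=0$ on $\{F<F(x)\}$, so $t_{a,\mu}\ge t_{a,\nu}$ everywhere.

The difference $t_{a,\mu}-t_{a,\nu}$ therefore never changes sign, and
$$\mu(|t_{a,\mu}-t_{a,\nu}|)=|a-\mu(t_{a,\nu})|=|(\mu-\nu)(t_{a,\nu})|.$$
Take $v_a=t_{a,\nu}/a$ and integrate in $a$. Finally, (6) follows from $\|w_\nu(\mu-\nu)\|\le\kappa\|\mu-\nu\|$. ∎

**The limiting equation.** The continuous equation in (2) is equivalent to
$$f(t)=e^{-t}f_0+\int_0^te^{s-t}Qf(s)\,ds.$$
By (6), $Q$ is Lipschitz on the closed set of probabilities that dominate $e^{-T}f_0$. The right-hand side takes values in this set, so Picard iteration gives a unique solution on $[0,T]$.

Let $e_n=\|f_n-f(n\tau)\|$. From (6) with $\nu=f_n$ and from $\|f(t)-f(s)\|\le2|t-s|$, we get $e_{n+1}\le e_n+(1+4\kappa)\tau(e_n+\tau)$. Hence
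$$\|f_n-f(n\tau)\|\le e^{(1+4\kappa)T}\tau.\tag{7}$$

**An auxiliary algorithm.** Under (P) or (T), let $Y=X$. For a general rule (R), let $Y$ be the algorithm that at step $n$ uses proportional selection with the deterministic fitness $w_n$. Write $\eta_n$ for the empirical measure of $Y_n$, and $\tilde S_n,\tilde Q_n$ for its selection and offspring maps. In every case $\tilde S_nf_n=Sf_n$.

## 4. Exploring the ancestry

We construct $Y$ so that each parent is found by a *search* through independent uniform labels in $\{1,\dots,N\}$.

- Under (T), the search draws $R$ labels and keeps a fittest one.
- Otherwise, a search at step $n$ accepts a label $J$ with probability $w_n(Y_n^J)/\kappa$ and stops at the first acceptance. If no label is ever accepted, it keeps the first. Almost surely this happens only when $\eta_n(w_n)=0$.

In both cases the parent has conditional law $\tilde S_n\eta_n$.

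The *file* of label $i$ consists of $Y_0^i$, the coins deciding when $i$ is replaced, and all labels and other random variables used for the births at $i$. The files are independent and identically distributed. Let $\mathcal G$ be the $\sigma$-field they generate.

To *evaluate* $i$ at time $n$, look in its file for its last replacement up to time $n$. If there is none, return $Y_0^i$. If it occurs between times $j$ and $j+1$, run its two searches one label at a time, evaluating each drawn label recursively at time $j$, and return the offspring.

A *probe* at time $n$ uses fresh randomness and has one of two types.

1. Draw one uniform label and evaluate it at time $n$.
2. Run two searches at step $n$, evaluating the labels drawn, and return the pair of parents.

Given $\mathcal G$, the output $O$ has law $\pi=\eta_n$ for type 1 and $\pi=(\tilde S_n\eta_n)^{\otimes2}$ for type 2.

An *ideal probe* follows the same procedure, except that every draw of a label opens a new independent file, even if that label has occurred before. Let $\bar O$ be its output, and let $Z\ge1$ be the total number of labels drawn at all levels of the recursion. By induction on $n$, an ideal probe terminates almost surely, and $\bar O$ has law $\bar\pi=f_n$ for type 1 and $\bar\pi=(Sf_n)^{\otimes2}$ for type 2. The values of the labels do not affect an ideal probe. Given $(\bar O,Z)$, they are therefore independent and uniform.

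We use the following observation.

> $(*)$ Run several probes in succession, and stop as soon as any label is drawn for the second time. The stopped real run and the stopped ideal run have the same law.

Indeed, until that moment each label opens an unread file, which is independent of everything read so far. The stopped run draws at most $N+1$ labels, so searches that never end cause no difficulty.

**Lemma 5.** There is $s\ge1/C$ such that $\mathbb Ee^{sZ}\le4$ for both types of probe and all $n\tau\le T$.

*Proof.* Let $Z_n$ be the count for a probe of type 1, and $W_n$ the count for one ideal search at step $n$. Put $u_n=\mathbb Ee^{sZ_n}-1$. There is $\beta\ge1$, depending only on $\kappa$ or on the law of $R$, such that
$$\beta u_n\le1\quad\Longrightarrow\quad\mathbb Ee^{sW_n}\le1+\beta u_n.$$
Under (T), this follows from $\mathbb Ee^{sW_n}=\mathbb E(1+u_n)^R$, convexity, and the exponential moment of $R$.

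For rejection sampling, let $A=\mathbb E[e^{sZ_n};\text{the candidate is accepted}]$. Then $A\ge f_n(w_n)/\kappa=1/\kappa$. For $u_n\le1/(2\kappa)$,
$$\mathbb Ee^{sW_n}=\sum_{l\ge0}(1+u_n-A)^lA=\frac A{A-u_n}\le1+2\kappa u_n,$$
so $\beta=2\kappa$ works.

The variable $Z_{n+1}$ is distributed as $Z_n$ with probability $1-\tau$. With probability $\tau$ it is distributed as $1+W_n+W_n'$, where $W_n'$ is an independent copy of $W_n$. Also $e^s\le1+u_n$. As long as $\beta u_n\le1$, it follows that
$$u_{n+1}\le u_n+\tau\big((1+\beta u_n)^3-1\big)\le(1+7\beta\tau)u_n.$$
Choose $s$ so that $u_0=e^s-1=e^{-7\beta T}/\beta$. Then $\beta u_n\le1$ for all $n\tau\le T$. Hence $\mathbb Ee^{sZ_n}\le2$ and $\mathbb Ee^{s(W_n+W_n')}\le4$. ∎

**Lemma 6.** We have
$$\|{\rm Law}(Y_n^1,\dots,Y_n^k)-f_n^{\otimes k}\|\le Ck^2/N.\tag{8}$$
Moreover, for each type of probe there is a random measure $0\le\pi^\circ\le\pi$ with $\mathbb E\pi^\circ\le\bar\pi$ such that, for all bounded measurable $\phi$,
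$$\mathbb E\|\pi-\pi^\circ\|\le\frac CN,\qquad\mathbb E|\pi^\circ(\phi)-\bar\pi(\phi)|^2\le\frac CN\,\mathbb E\big[Z\phi(\bar O)^2\big].\tag{9}$$

*Proof.* Run $k$ probes of type 1. By $(*)$, a label is repeated with probability at most $k^2\mathbb EZ^2/(2N)$. So the joint law of the outputs is within $Ck^2/N$ of $f_n^{\otimes k}$. The $k$ starting labels are distinct with probability at least $1-k^2/(2N)$. Conditionally on that event, the outputs have the law of $(Y_n^1,\dots,Y_n^k)$, by exchangeability. This proves (8).

Let $\mathcal E$ be the event that a single probe repeats no label, and define
$$\pi^\circ(\phi)=\mathbb E[\phi(O)\mathbf 1_{\mathcal E}\,|\,\mathcal G].$$
For $\phi\ge0$, $(*)$ and Cauchy–Schwarz give
$$0\le\bar\pi(\phi)-\mathbb E\pi^\circ(\phi)\le\frac{\mathbb E[Z^2\phi(\bar O)]}{2N}\le\frac CN\,\bar\pi(\phi^2)^{1/2}.\tag{10}$$
This proves $\mathbb E\pi^\circ\le\bar\pi$. Taking $\phi=1$ gives the first bound in (9).

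For the second bound we may assume $\phi\ge0$, by splitting $\phi$ into its positive and negative parts. Run two probes, independent given $\mathcal G$, with outputs $O_1,O_2$ and events $\mathcal E_1,\mathcal E_2$. Let $\mathcal E_{12}$ be the event that no label is repeated in the combined run. Then
$$\mathbb E[\pi^\circ(\phi)^2]=\mathbb E[\phi(O_1)\phi(O_2);\mathcal E_1\cap\mathcal E_2].$$
By $(*)$, the contribution of $\mathcal E_{12}$ is at most $\bar\pi(\phi)^2$.

The remaining event is symmetric in the two probes. Using $2ab\le a^2+b^2$ and then $(*)$, its contribution is at most
$$\mathbb E[\phi(O_1)^2;\mathcal E_1\setminus\mathcal E_{12}]\le\frac1N\mathbb E[\phi(\bar O)^2Z'(Z+Z')]\le\frac CN\mathbb E[Z\phi(\bar O)^2],$$
where $Z'$ is a copy of $Z$ independent of $(\bar O,Z)$. Finally,
$$\mathbb E|\pi^\circ(\phi)-\bar\pi(\phi)|^2=\mathbb E[\pi^\circ(\phi)^2]-\bar\pi(\phi)^2+2\bar\pi(\phi)\big(\bar\pi(\phi)-\mathbb E\pi^\circ(\phi)\big),$$
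and (10) bounds the last term by $C\bar\pi(\phi^2)/N$. ∎

Since $\|\pi-\pi^\circ\|\le1$, (9) implies
$$\big[\|\pi-\pi^\circ\|\big]_2\le CN^{-1/2},\qquad[\pi(\phi)-\bar\pi(\phi)]_2\le C\|\phi\|_\infty N^{-1/2}.\tag{11}$$

**Lemma 7.** The algorithms $X$ and $Y$ have an exchangeable coupling under which
$$D_n=\tfrac1N\#\{i:X_n^i\ne Y_n^i\}\quad\text{and}\quad\delta_n=\|S\mu_n-\tilde S_n\eta_n\|$$
satisfy $[D_n]_2+[\delta_n]_2\le CN^{-1/2}$.

*Proof.* Only the general rule (R) needs an argument. Use the same initial values and replacement coins for both algorithms. Couple each pair of offspring maximally, independently over $i$.

We have $\|\tilde S_n\eta_n-w_n\eta_n\|=|1-\eta_n(w_n)|\le\Delta_{f_n}(\eta_n)$. Lemma 4 therefore gives
$$\delta_n\le\|S\mu_n-S\eta_n\|+\|S\eta_n-\tilde S_n\eta_n\|\le4\kappa D_n+2\Delta_{f_n}(\eta_n).$$
By (11) and Minkowski's inequality, $[\Delta_{f_n}(\eta_n)]_2\le CN^{-1/2}$.

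Given the past, the number of unequal offspring pairs born at step $j$ is binomial with parameters $N$ and $\frac\tau2\|Q\mu_j-\tilde Q_j\eta_j\|\le\tau\min(1,\delta_j)$. Centre these counts, divide by $N$, and sum over $j<n$. The result is a martingale with variance at most $T/N$. Hence
$$[D_n]_2\le\sqrt{T/N}+\tau\sum_{j<n}[\delta_j]_2\le CN^{-1/2}+4\kappa\tau\sum_{j<n}[D_j]_2.$$
The discrete Gronwall inequality completes the proof. ∎

## 5. Proof of Theorem 1

**Lemma 8.** Let $p>1$ if $d=1$, and $p>d/(d-1)$ if $d\ge2$. On $\mathbb R^d$, let $\zeta$ be a random subprobability and $\bar\zeta$ a deterministic probability. Let $\lambda\ge\bar\zeta$ be a deterministic measure with $\int(1+|x|)^p\,d\lambda\le A$. Suppose that
$$\mathbb E|\zeta(\phi)-\bar\zeta(\phi)|^2\le\lambda(\phi^2)/N$$
for all bounded measurable $\phi$. Then $\big[\|\zeta-\bar\zeta\|_{\rm BL}\big]_2\le C_{d,p}\,A\,r_d(N)$.

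*Proof.* Put $\theta=\zeta-\bar\zeta$. For any Borel set $U$ we have $|\theta|(U)\le2\bar\zeta(U)+|\theta(U)|$, so
$$\big[|\theta|(U)\big]_2\le2\lambda(U)+\sqrt{\lambda(U)/N}.\tag{12}$$
For $z\in\mathbb Z^d$ let $I_z=z+[0,1)^d$ and $\lambda_z=\lambda(I_z)$. Let $b_z$ be the supremum of $|\theta(\phi\mathbf 1_{I_z})|$ over BL test functions $\phi$.

Expand such a $\phi$ in the orthonormal cosine basis $(e_j)_{j\in\mathbb N_0^d}$ of $I_z$, for which $|e_j|\le2^{d/2}$. Parseval's identity gives $\pi^2\sum_j|j|^2\hat\phi_j^2\le1$. Extend $\phi|_{I_z}$ by reflections to a periodic 1-Lipschitz function, and convolve it with $\mathcal N(0,\ell^2I_d)$, where $0<\ell\le1$. This changes the function by at most $\ell\sqrt d$ and multiplies $\hat\phi_j$ by $e^{-\pi^2\ell^2|j|^2/2}$. By Cauchy–Schwarz,
$$b_z\le\ell\sqrt d\,|\theta|(I_z)+|\theta(I_z)|+\Big(\sum_{j\ne0}|j|^{-2}e^{-\ell^2|j|^2}\theta(e_j\mathbf 1_{I_z})^2\Big)^{1/2}.$$
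Consequently,
$$[b_z]_2\le C_d\Big(\ell\lambda_z+\omega(\ell)\sqrt{\lambda_z/N}\Big),$$
where $\omega(\ell)^2$ equals $1$ for $d=1$, $\log(e/\ell)$ for $d=2$, and $\ell^{2-d}$ for $d\ge3$.

If $d\le2$, then $p>d$, so $\sum_z\lambda_z^{1/2}\le C_{d,p}A$ by Cauchy–Schwarz. Take $\ell=N^{-1/2}$ and sum over $z$.

If $d\ge3$, then $p(d-1)>d$, so $\sum_z\lambda_z^{1-1/d}\le C_{d,p}A$ by Hölder's inequality. When $N\lambda_z\ge1$, take $\ell=(N\lambda_z)^{-1/d}$, which gives $[b_z]_2\le C_dN^{-1/d}\lambda_z^{1-1/d}$. The union $U$ of the other cubes satisfies $\lambda(U)\le N^{-1/d}\sum_z\lambda_z^{1-1/d}$, and (12) bounds its contribution. ∎

We now prove Theorem 1. Since $Sf_n\le\kappa f_n$,
$$Qf_n(|\cdot|^q)\le B\big(1+2\kappa f_n(|\cdot|^q)\big).$$
By Gronwall's inequality, the $q$-th moments of $f_n$ and $Qf_n$ are at most $C$.

Fix $p<q$ in the range allowed by Lemma 8. By (9), that lemma applies to the following two triples $(\zeta,\bar\zeta,\lambda)$:

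- $\big(\pi^\circ,\ f_n,\ C\,\mathbb E[Z\delta_{\bar O}]\big)$, for a probe of type 1;
- $\big(\pi^\circ K,\ Qf_n,\ C\,\mathbb E[ZK(\bar O,\cdot)]\big)$, for a probe of type 2.

For the second triple we used $(K\phi)^2\le K(\phi^2)$. In both cases, Hölder's inequality and Lemma 5 bound the $p$-th moment of $\lambda$.

By (11) we may replace $\pi^\circ$ with $\pi$, and by Lemma 7 we may replace $Y$ with $X$. Each step costs $CN^{-1/2}$. Thus
$$\big[\|\mu_n-f_n\|_{\rm BL}\big]_2+\big[\|Q\mu_n-Qf_n\|_{\rm BL}\big]_2\le Cr_d(N).\tag{13}$$

Define
$$\mathcal M_n=\mu_n-f_n-\tau\sum_{j<n}\big((Q\mu_j-Qf_j)-(\mu_j-f_j)\big).$$
For each bounded $\phi$, $\mathcal M_n(\phi)$ is a martingale, so $\|\mathcal M_n\|_{\rm BL}$ is a submartingale. Doob's inequality and (13) give $[\max_n\|\mathcal M_n\|_{\rm BL}]_2\le Cr_d(N)$. The BL norm of the sum in the definition of $\mathcal M_n$ is bounded, for all $n$ at once, by the sum of the norms of all its terms up to the final time. Applying (13) again gives
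$$\Big[\max_n\|\mu_n-f_n\|_{\rm BL}\Big]_2\le Cr_d(N).$$
Adding (7) proves the theorem. ∎

## 6. Proof of Theorem 2

**Lemma 9.** Consider either $X$ or $Y$. Let $P$ be the law of its population at time $n$, and let $\omega_j$ be its random offspring law at step $j$. For any deterministic probabilities $\chi_j$,
$$H\big(P\,|\,(P^1)^{\otimes N}\big)\le N\tau\sum_{j<n}\mathbb EH(\omega_j|\chi_j).$$

*Proof.* Compare with the chain that has the same initial law and offspring laws $\chi_j$. Its coordinates are independent, so its law at time $n$ is $\nu^{\otimes N}$ for some $\nu$. By joint convexity,
$$H\big((1-\tau)\delta_x+\tau\omega_j\,\big|\,(1-\tau)\delta_x+\tau\chi_j\big)\le\tau H(\omega_j|\chi_j).$$
The chain rule on paths and data processing give the stated bound for $H(P|\nu^{\otimes N})$. This quantity equals $H(P|(P^1)^{\otimes N})+NH(P^1|\nu)$. ∎

**Lemma 10.** In cases (a)–(c) there is a deterministic probability $\chi_n$ such that
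$$\mathbb EH(\tilde Q_n\eta_n|\chi_n)\le C\Lambda_N/N.$$
In case (a), the same bound holds for $Q\mu_n$.

*Proof.* Let $K_y(x,x')$ be the density of $K(x,x',\cdot)$ at $y$. It is bounded by $L$, where $L=(2\pi\sigma^2)^{-d/2}$ in cases (b) and (c). For a probe of type 2, put
$$p(y)=\pi(K_y),\qquad p^\circ(y)=\pi^\circ(K_y),\qquad\bar p(y)=\bar\pi(K_y).$$
Thus $p$ is the density of $\tilde Q_n\eta_n$, and $\bar p$ is that of $Qf_n$.

*Case (a).* Take $\chi_n=Qf_n$. Then $H(p|\bar p)\le\int(p-\bar p)^2/\bar p\le L\int(p-\bar p)^2$, which has expectation at most $C/N$ by (11). The density of $Q\mu_n$ differs from $p$ by at most $2L\delta_n$ at each point. Lemma 7 therefore gives the same bound for $Q\mu_n$.

*Cases (b) and (c).* We first bound the size of the region where $\bar p$ is not small. An offspring $y$ produced by (1) satisfies
$$|y|_\infty\le\max(|x|_\infty,|x'|_\infty)+\sigma|\xi|_\infty.\tag{14}$$
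Let $V=e^{a|\cdot|_\infty}$ in case (b), with $a>0$ such that $f_0(V)<\infty$. Let $V=(1+|\cdot|_\infty)^q$ in case (c). By (14), $KV(x,x')\le C(V(x)+V(x'))$. Hence $Qf_n(V)\le Cf_n(V)\le C$, by Gronwall's inequality.

Put $\Gamma=\int\min(1,N\bar p)\,dy$. For every $t>0$,
$$\Gamma\le(2t)^d+N\int_{|y|_\infty>t}\bar p.$$
Choose $t=a^{-1}\log N$ in case (b) and $t=N^{1/(d+q)}$ in case (c). Markov's inequality gives
$$(1+\Gamma)\log N\le C\Lambda_N.\tag{15}$$
The set $A=\{\bar p\ge1/N\}$ has volume at most $\Gamma$, and $\int_{A^c}\bar p\le\Gamma/N$.

Next, apply Jensen's inequality under the probability $K_y(\bar O)\,d\mathbb P/\bar p(y)$. With $s$ from Lemma 5, this gives
$$\mathbb E[ZK_y(\bar O)]\le\frac{\bar p(y)}s\log\frac{4L}{\bar p(y)}.$$
Combining this with (9) and $K_y^2\le LK_y$, we obtain
$$\mathbb E\,\frac{(p^\circ(y)-\bar p(y))^2}{\bar p(y)}\le\frac{C\log N}N\qquad(y\in A).\tag{16}$$

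Write $p=p^\circ\mathbf 1_A+u$. Then $0\le u\le p\le L$, and Lemma 6 gives
$$\mathbb E\int u\le\mathbb E\|\pi-\pi^\circ\|+\int_{A^c}\bar p\le\frac{C+\Gamma}N.$$
Let $\psi(y)=c_d(1+|y|)^{-d-1}$ be a probability density, and let $\chi_n$ have density $(\bar p+\psi/N)/(1+1/N)$.

The function $h(v,w)=v\log(v/w)-v+w$ is convex and positively homogeneous, hence subadditive. Therefore
$$H(p|\chi_n)\le\int h(p,\bar p+\psi/N)\le\int h(p^\circ\mathbf 1_A,\bar p)+\int h(u,\psi/N).$$
We have $h(v,w)\le(v-w)^2/w$ and $h(0,w)=w$. By (16), the first integral on the right has expectation at most $C\Gamma\log N/N$.

For the second integral, use $\log(1+|y|)\le2\log N+|y|/N^2$ to get
$$h(u,\psi/N)\le u\log\frac{LN}\psi+\frac\psi N\le Cu\log N+\frac{C|y|\,p}{N^2}+\frac\psi N.$$
By (14), $\max_i|Y_n^i|_\infty$ is at most $\sum_i|Y_0^i|_\infty$ plus the sum of $\sigma|\xi|_\infty$ over all births so far. The expected number of births is at most $NT$, so $\mathbb E\int|y|\,p\le CN$. The second integral thus has expectation at most $C(1+\Gamma)\log N/N$. Now apply (15). ∎

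We can now prove Theorem 2. Let $\tilde P$ be the law of $Y_n$. In cases (a)–(c), Lemmas 9 and 10, together with (8) for $k=1$, give
$$H\big(\tilde P\,|\,(\tilde P^1)^{\otimes N}\big)\le C\Lambda_N,\qquad\|\tilde P^1-f_n\|\le C/N.\tag{17}$$

*Part 1.* Here $X=Y$, so the first bound is (8). For the second, apply Theorem 3 with $\nu=\tilde P^1$. Then use (17) and $\|\nu^{\otimes k}-f_n^{\otimes k}\|\le k\|\nu-f_n\|$.

*Part 2.* By Lemma 7, exchangeability and (8),
$$\|P_n^k-f_n^{\otimes k}\|\le2k\,\mathbb ED_n+\min(2,Ck^2/N)\le Ck/\sqrt N.$$
In case (a), Lemmas 9 and 10 apply to $X$ itself. Theorem 3 with $\nu=P_n^1$ then gives the second bound.

*Part 3.* Marton's inequality [16] states that any $P$ on $E^N$ has a coupling with $\nu^{\otimes N}$ whose expected Hamming distance is at most $\sqrt{NH(P|\nu^{\otimes N})/2}$. By (17), $Y_n$ is therefore within expected Hamming distance $C\sqrt{N\Lambda_N}$ of an independent sample from $\tilde P^1$. A coordinatewise maximal coupling turns this sample into one from $f_n$, changing at most $C$ coordinates on average. By Lemma 7, $X_n$ is within expected distance $C\sqrt N$ of $Y_n$. Gluing the three couplings proves the claim. ∎

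## 7. Optimality

**The rate $r_d(N)$.** This rate is attained already at $n=0$ when $f_0$ is uniform on the unit cube. For $d=1$ this follows from the central limit theorem. For $d=2$ it is the theorem of Ajtai, Komlós and Tusnády [17].

For $d\ge3$, let $f$ be any probability that dominates a positive multiple of Lebesgue measure on a ball. Testing against
$$\min\{1,{\rm dist}(\cdot,\text{sample})\}-\tfrac12\tag{18}$$
shows that every $N$-point measure is at BL distance at least $cN^{-1/d}$ from $f$. For the kernel (1) and $n\ge1$, this applies to $f_n\ge\tau Qf_{n-1}$. It therefore also proves the assertion following (4).

**The moment condition for $d\ge3$.** Let $q=d/(d-1)$, and let $f_0$ have density proportional to $(2+|x|)^{-d-q}(\log(2+|x|))^{-q}$. Its $q$-th moment is finite, while $\int f_0^{1-1/d}=\infty$.

For fixed $x$, the probability that the ball of radius $(Nf_0(x))^{-1/d}$ around $x$ contains no sample point tends to a constant $c_d>0$. By (18) and Fatou's lemma,
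$$\liminf_{N\to\infty}N^{1/d}\,\mathbb E\|\mu_0-f_0\|_{\rm BL}\ge c_d\int f_0^{1-1/d}=\infty.$$
So neither (3) nor Theorem 1 holds at this endpoint.

**The rate $k/N$.** Take the kernel (1), $\tau=1$, $F\equiv1$ and $f_0=\frac12(\delta_{e_1}+\delta_{-e_1})$, where $e_1$ is the first coordinate vector. Let $m$ be the average of the $N$ initial signs, and let $b=\mathbb P(\sigma|\xi_1|<1)\in(0,1)$. Given $X_0$, the signs $\epsilon_i$ of the first coordinates of the $X_1^i$ are independent with mean $bm$. Under $f_1^{\otimes k}$ they are independent with mean $0$.

Let $2\le k\le N$, and test against $\cos(t\sum_{i\le k}\epsilon_i)$ with $t=\arctan k^{-1/2}$. This gives
$$\|P_1^k-f_1^{\otimes k}\|\ge(1+1/k)^{-k/2}\,\Big|1-\mathbb E\big(1+\mathrm i\,bm/\sqrt k\big)^k\Big|.$$
Put $u=b^2k/(2N)\le1/2$ and expand the power. The odd terms have mean zero. The quadratic term has size $(k-1)b^2/(2N)\ge u/2$. Since $\mathbb Em^{2r}\le(2r-1)!!\,N^{-r}$, the term of degree $2r$ has size at most $u^r/r!$. The terms with $r\ge2$ thus total at most $e^u-1-u\le0.3u$. Hence
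$$\|P_1^k-f_1^{\otimes k}\|\ge0.2\,e^{-1/2}u\ge\frac{b^2}{20}\,\frac kN.$$
The signs themselves form one step of an algorithm on $\{-1,1\}$ that satisfies (a). So the bound in Theorem 2(1) is sharp in case (a), and sharp up to the logarithmic factor in case (b).

**The rate $k^2/N$ for general kernels.** Take $K(x,x',\cdot)=\delta_x$, $\tau=1$, $F\equiv1$, and $f_0$ without atoms. Two of $X_1^1,\dots,X_1^k$ coincide with probability at least $1-e^{-k(k-1)/(2N)}$. Under $f_1^{\otimes k}$ this event has probability zero.

**The rate $N^{-1/2}$ for truncation.** In the two-point example above, take instead $F(x)=x_1$ and the rule (R) with $g=2\cdot\mathbf 1_{[0,1/2]}$. Then $Sf_0=\delta_{e_1}$, while $S\mu_0$ gives mass $\max(-m,0)$ to $-e_1$. Testing against the sign of the first coordinate gives
$$\|P_1^1-f_1\|\ge b\,\mathbb E|m|\ge b\,\frac{(\mathbb Em^2)^{3/2}}{(\mathbb Em^4)^{1/2}}\ge\frac b{\sqrt{3N}}.$$
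Thus part 1 of Theorem 2 does not extend to all rank-based rules.
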